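\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ctop}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}

\title{Holomorphic vector fields and Betti numbers}
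\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let \(X\) be a smooth complex projective variety of dimension \(n\)
carrying a holomorphic vector field with a single zero. We show that
the product formula of Akyildiz and Carrell holds for \(X\) without
any multiplicative group action. It follows that
\(b_{2i}(X)\leq\binom{n}{i}\) in every dimension, and that the Euler
characteristic is at most \(2^{n}\), with equality exactly when the
linear part of the field vanishes. The variety is rationally
elliptic, and the total rank of its homotopy groups is twice the
number of Jordan blocks of the linear part. We deduce that every
isolated zero of a vector field on a projective \(n\)-manifold has
multiplicity at most \(2^{n}\). When the Euler characteristic of
\(X\) exceeds \(2^{n-1}\), we also construct a smooth degeneration of
\(X\) with a normalizing multiplicative group, and a canonical paving
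of \(X\) by affine spaces.
\end{abstract}

\maketitle

\section{Introduction}

How much of the topology of a projective manifold is controlled by a
holomorphic vector field with one zero? Carrell and Lieberman showed
that the ring of the zero scheme has a filtration whose associated
graded ring is the cohomology \cite{CL73,CL77}. If a multiplicative
group rescales the field, the filtration splits \cite{ACLS,AC87}.
Under that hypothesis Akyildiz and Carrell obtained a product formula
for the Poincar\'e polynomial, which extends the Kostant--Macdonald
identity for flag varieties \cite{AC89}. The later work on
equivariant cohomology in \cite{BC,HR} also assumes such a group.

The hypothesis can fail. Hu and Wu, who proved Carrell's rationality
conjecture, give a Fano threefold that has a vector field with one
zero and no nontrivial multiplicative group action
\cite[Section~7]{HuWu}. For a general field with one zero they bound
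the second Betti number by the dimension \(n\), and the Euler
characteristic by \(2^{n}\) times the degree of a projective
embedding. They obtain the inequalities \(b_{2i}\leq\binom{n}{i}\)
when \(n\leq 3\) or when a normalizing multiplicative group exists
\cite[Section~5]{HuWu}; these questions go back to an earlier
preprint of Hu cited there. We prove the product formula and the
inequalities with no restriction.

Varieties are irreducible and defined over \(\C\). For a smooth
projective variety \(X\), we write \(H^{*}(X)\) for its complex
singular cohomology, \(b_{j}(X)\) for its Betti numbers, and
\(\ctop(X)\) for its Euler characteristic. We put
\(P_{X}(q)=\sum_{i}b_{2i}(X)q^{i}\). The zero scheme of a vector field
\(v\) is denoted by \(Z(v)\), and a zero is a closed point of it.
At a zero \(p\), the linear part of \(v\) is an endomorphism
\(dv_{p}\) of \(T_{p}X\). If \(p\) is isolated, its multiplicity, or
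Milnor number, is \(\mu_{p}(v)=\dim_{\C}\OO_{Z(v),p}\). When \(Z(v)\)
is finite and nonempty, \(H^{j}(X,\Omega^{i}_{X})=0\) for \(i\ne j\)
by \cite{CL73}, so the odd Betti numbers vanish.

\begin{theorem}\label{theorem:main}
Let \(X\) be a smooth projective variety of dimension \(n\geq 1\), and
let \(v\) be a holomorphic vector field on \(X\) with exactly one zero
\(p\). There are positive integers \(m_{1},\ldots,m_{n}\) such that
\begin{equation}\label{equation:product}
  P_{X}(q)=\prod_{i=1}^{n}\frac{1-q^{m_{i}+1}}{1-q^{m_{i}}}.
\end{equation}
With \(r=\dim\ker(dv_{p})\), the following statements hold.
\begin{enumerate}
\item \(b_{2i}(X)\leq\binom{n}{i}\) for all \(i\).
\item \(2^{r}\leq\ctop(X)\leq(1+n/r)^{r}\leq 2^{n}\), and
\(\ctop(X)=2^{n}\) if and only if \(dv_{p}=0\).
\item The spaces \(\bigoplus_{k\geq1}\pi_{2k}(X)\otimes\Q\) and
\(\bigoplus_{k\geq1}\pi_{2k+1}(X)\otimes\Q\) both have dimension
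\(r\). In particular, \(X\) is rationally elliptic.
\end{enumerate}
\end{theorem}

The theorem has a local consequence in which the other zeros of the
field are arbitrary. A germ of a vector field can have an isolated
zero of any multiplicity, but on a projective manifold only finitely
many values occur in each dimension. For surfaces, compare the local
classification of Ghys and Rebelo \cite{GR}.

\begin{theorem}\label{theorem:local}
Let \(p\) be an isolated zero of a holomorphic vector field \(v\) on a
smooth projective variety of dimension \(n\). Let \(k\) be the
algebraic multiplicity of the eigenvalue \(0\) of \(dv_{p}\). Then
\[
  \mu_{p}(v)=\prod_{i=1}^{k}\Bigl(1+\frac{1}{m_{i}}\Bigr)
     \leq 2^{k}\leq 2^{n}
\]
for some positive integers \(m_{i}\). The equality
\(\mu_{p}(v)=2^{k}\) holds if and only if \(\dim\ker(dv_{p})=k\).
\end{theorem}

Near the upper bound we can recover the missing multiplicative group
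after a degeneration. An affine paving of a variety is a finite
filtration by closed subsets whose successive differences, called
cells, are affine spaces.

\begin{theorem}\label{theorem:paving}
In the situation of Theorem~\ref{theorem:main}, suppose that
\(P_{X}(q)=(1+q)^{a}(1+q+q^{2})^{b}\) for some \(a,b\geq0\). This
holds whenever \(\ctop(X)>2^{n-1}\).
\begin{enumerate}
\item There is a smooth projective morphism \(\XX\to\A^{1}\), equal to
\(X\times\Gm\) over \(\Gm\), whose fiber over \(0\) has a
\(\Ga\)-action with one fixed point, normalized by a \(\Gm\)-action
through a nontrivial character.
\item The variety \(X\) has an affine paving. Its cells are the
connected components of the subsets on which the class in
\(H_{2}(X,\Q)\) of the orbit closure under the flow of \(v\) is
constant, the point \(p\) being assigned the class zero.
\end{enumerate}
\end{theorem}

This includes the case of a single totally degenerate zero, for which
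Hwang proved rationality \cite{Hwang}. We have not been able to remove
the hypothesis on \(P_{X}\) from Theorem~\ref{theorem:paving}.

The proof of Theorem~\ref{theorem:main} uses the diagonal of
\(X\times X\), with the additive group acting on the second factor
only. The diagonal is not invariant, but by Thomason's homotopy
invariance theorem \cite{Thomason} its class has a unique lift to
equivariant \(K\)-theory. The Chern character of the lift shows that
\(H^{*}(X)\) is a complete intersection with exactly \(r\) generators.
The argument does not need the cohomology of \(X\) to be spanned by
algebraic cycles; that is asserted in the preprint \cite{HuChow},
which we do not use. Section~\ref{section:classes} constructs the
equivariant classes, and Sections~\ref{section:product}
and~\ref{section:local} prove the first two theorems. The last two
sections find weighted coordinates at the zero and construct the
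degeneration from them.

\section{Equivariant cycle classes}\label{section:classes}

Let \(Y\) be a smooth projective variety with an algebraic
\(\Ga\)-action, possibly trivial, generated by a vector field \(\xi\).
Write \(\iota_{\xi}\) for contraction with \(\xi\). Give a smooth form
of type \((i,j)\) the degree \(j-i\). The operator
\(\delta=\bar\partial+\iota_{\xi}\) is then a derivation of degree one
and square zero. Let \(\HH(Y)\) be its cohomology in degree zero. This
commutative algebra is contravariant for equivariant morphisms. It is
the hypercohomology in degree zero of the Koszul complex
\((\Omega^{\bullet}_{Y},\iota_{\xi})\), with \(\Omega^{i}_{Y}\) placed
in degree \(-i\); see \cite{CL77,CKP}.

Let \(F_{k}\HH(Y)\) consist of the classes of cocycles
\(\omega_{0}+\cdots+\omega_{k}\) with \(\omega_{j}\) of type
\((j,j)\). Suppose that
\begin{equation}\label{equation:diagonal-hodge}
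  H^{j}(Y,\Omega^{i}_{Y})=0\qquad\text{for }i\ne j .
\end{equation}
The spectral sequence of the filtration by holomorphic degree is then
concentrated in total degree zero. Taking the class of \(\omega_{k}\)
therefore gives isomorphisms
\begin{equation}\label{equation:symbol}
  F_{k}\HH(Y)/F_{k-1}\HH(Y)\simeq H^{k}(Y,\Omega^{k}_{Y})=H^{2k}(Y),
\end{equation}
compatible with products. We call the image in \(H^{2k}(Y)\) of an
element of \(F_{k}\HH(Y)\) its symbol. If the action is trivial and
\eqref{equation:diagonal-hodge} holds, then \(\HH(Y)=H^{*}(Y)\).

Write \(K_{0}(Y)\) and \(K_{0}^{\Ga}(Y)\) for the Grothendieck rings
of algebraic vector bundles and of equivariant ones, and
\(\CH^{*}(Y)_{\Q}\) for the rational Chow ring. We use two standard
facts. First, the forgetful map
\begin{equation}\label{equation:forget}
  K_{0}^{\Ga}(Y)\longrightarrow K_{0}(Y)
\end{equation}
is a ring isomorphism. This is homotopy invariance for the equivariant
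affine bundle \(\Ga\times Y\to Y\), combined with
\(K_{0}^{\Ga}(\Ga\times Y)=K_{0}(Y)\); see \cite{Thomason} or
\cite[Chapter~5]{CG}. Second, the Chern character is a ring
isomorphism \(K_{0}(Y)\otimes\Q\to\CH^{*}(Y)_{\Q}\)
\cite[Example~15.2.16]{Fulton}. It carries the Adams operation
\(\psi^{2}[E]=[\operatorname{Sym}^{2}E]-[\bigwedge^{2}E]\) to
multiplication by \(2^{k}\) on \(\CH^{k}(Y)_{\Q}\).

\begin{proposition}\label{proposition:classes}
For every smooth projective \(\Ga\)-variety \(Y\) there is a ring
homomorphism \(\cl\colon\CH^{*}(Y)_{\Q}\to\HH(Y)\), compatible with
pullback by equivariant morphisms, which sends \(\CH^{k}(Y)_{\Q}\)
into \(F_{k}\HH(Y)\). Under \eqref{equation:diagonal-hodge}, the
symbol of \(\cl(z)\) is the cohomology class of \(z\), and \(\cl(z)\)
equals that class if the action is trivial.
\end{proposition}

\begin{proof}
We recall the equivariant Chern forms of \cite{CL77} in Dolbeault
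terms. Let \(E\) be an equivariant bundle. Its infinitesimal action
extends to a Lie derivative \(D_{E}\) along \(\xi\) on \(E\)-valued
forms, which commutes with \(\delta\). Choose an operator \(\nabla\)
of type \((1,0)\) on \(E\) satisfying the Leibniz rule for
\(\partial\). With graded commutators, set
\[
  \Theta=\frac{\sqrt{-1}}{2\pi}\bigl([\delta,\nabla]-D_{E}\bigr).
\]
On scalar forms, \([\delta,\partial]\) is the Lie derivative along
\(\xi\). Hence \(\Theta\) is multiplication by a form with values in
\(\operatorname{End}(E)\). Up to the displayed constant, it is the sum
of the curvature \([\bar\partial,\nabla]\), of type \((1,1)\), and the
endomorphism \(\nabla_{\xi}-D_{E}\).

Since \([\delta,\Theta]=0\), the form \(\tr(\Theta^{k})/k!\) defines a
class \(\ch^{\xi}_{k}(E)\) in \(F_{k}\HH(Y)\). Its component of type
\((k,k)\) represents the usual \(\ch_{k}(E)\). Along a path
\(\nabla+t\beta\), the derivative of \(\tr(\Theta^{k})\) is a constant
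multiple of \(\delta\tr(\beta\Theta^{k-1})\), so the class does not
depend on \(\nabla\). Given an equivariant subbundle, we may choose
\(\nabla\) to preserve it, and then \(\Theta\) is block triangular.
On a tensor product we may use the product connection. Thus
\(\ch^{\xi}=\sum_{k}\ch^{\xi}_{k}\) is a ring homomorphism
\(K_{0}^{\Ga}(Y)\to\HH(Y)\), compatible with equivariant pullback.
The traces of \(\exp\Theta\) on \(\operatorname{Sym}^{2}E\) and on
\(\bigwedge^{2}E\) differ by \(\tr\exp(2\Theta)\), so
\begin{equation}\label{equation:adams}
  \ch^{\xi}_{k}\circ\,\psi^{2}=2^{k}\ch^{\xi}_{k}.
\end{equation}

For \(z\in\CH^{*}(Y)_{\Q}\), let \(\kappa\) be the unique element of
\(K_{0}^{\Ga}(Y)\otimes\Q\) whose ordinary Chern character is \(z\),
and put \(\cl(z)=\ch^{\xi}(\kappa)\). This is a ring homomorphism
compatible with pullback. If \(z\) has codimension \(k\), then
\(\psi^{2}\kappa=2^{k}\kappa\), because \eqref{equation:forget} is
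injective and commutes with \(\psi^{2}\). By \eqref{equation:adams},
\(\ch^{\xi}_{j}(\kappa)=0\) for \(j\ne k\). Hence
\(\cl(z)=\ch^{\xi}_{k}(\kappa)\) lies in \(F_{k}\HH(Y)\) and has the
required symbol. If the action on \(Y\) is trivial, \(\kappa\) is a
combination of bundles with trivial action, for which \(\Theta\) is
the normalized curvature.
\end{proof}

Note that the cycle \(z\) is not required to be invariant.

\section{The product formula}\label{section:product}

In this section \(X\), \(v\), \(p\), \(n\), and \(r\) are as in
Theorem~\ref{theorem:main}. By \cite[Corollary~4.2]{HuWu}, the flow of
\(v\) is an algebraic action \(\alpha\) of \(\Ga\). In particular
\(dv_{p}\) is nilpotent and \(r\geq1\). Let \(\mm\) be the maximal
ideal of \(\OO_{X,p}\), let \(I\subseteq\mm\) be the ideal of
\(Z(v)\), and put \(A=\OO_{X,p}/I\). The coefficients of \(v\) form a
regular sequence, so its Koszul complex resolves \(\OO_{Z(v)}\).
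Restriction to a small ball around \(p\) thus identifies the algebra
\(\HH(X)\) with \(A\). Since \(X\) satisfies
\eqref{equation:diagonal-hodge}, the filtration \(F_{\bullet}A\) has
associated graded ring \(H^{*}(X)\).

\begin{lemma}\label{lemma:splitting}
There is an algebra isomorphism \(\sigma\colon H^{*}(X)\to A\) which
maps \(\bigoplus_{j\leq k}H^{2j}(X)\) onto \(F_{k}A\) for every \(k\).
\end{lemma}

\begin{proof}
Let \(S\) be \(X\) or \(X\times X\) with the trivial action, and let
\(\Ga\) act on \(S\times X\) through the last factor. All these
varieties satisfy \eqref{equation:diagonal-hodge}. The exterior
product
\[
  H^{*}(S)\otimes A=\HH(S)\otimes\HH(X)\longrightarrow\HH(S\times X)
\]
is a filtered algebra homomorphism. By \eqref{equation:symbol} it
induces the K\"unneth isomorphism on associated graded rings, so it is
a filtered isomorphism.

Take \(S=X\) and let \(\Delta\subset X\times X\) be the diagonal.
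Proposition~\ref{proposition:classes} gives an element
\[
  \Gamma=\cl(\Delta)\in
     \bigoplus_{k=0}^{n}H^{2n-2k}(X)\otimes F_{k}A
\]
whose symbol is the cohomology class \([\Delta]\). Define
\[
  \sigma(x)=\Bigl(\int_{X}\otimes\operatorname{id}\Bigr)
       \bigl((x\otimes1)\,\Gamma\bigr)\in A .
\]
If \(x\in H^{2k}(X)\), then \(\sigma(x)\) lies in \(F_{k}A\). Its
symbol is \(x\), since the correspondence \([\Delta]\) acts as the
identity. Therefore \(\sigma\) is an isomorphism of filtered vector
spaces.

Now take \(S=X\times X\), and use subscripts for pullback along the
projections of \(X\times X\times X\) to two of its factors. These
projections are equivariant. In the Chow ring we have
\(\Delta_{13}\Delta_{23}=\Delta_{12}\Delta_{13}\), as both products
are transverse intersections equal to the small diagonal. The action
on the first two factors is trivial, so applying \(\cl\) gives
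\[
  \Gamma_{13}\,\Gamma_{23}=[\Delta]_{12}\,\Gamma_{13}
  \qquad\text{in }H^{*}(X)\otimes H^{*}(X)\otimes A .
\]
Multiply by \(x\otimes y\otimes1\) and integrate over the first two
factors. The left side becomes \(\sigma(x)\sigma(y)\). On the right,
integration over the second factor turns \((1\otimes y)[\Delta]\) into
the class \(y\) on the first factor, and we obtain \(\sigma(xy)\).
A bijective multiplicative linear map also preserves the unit.
\end{proof}

The numerical inequality in the next proposition is a standard one in
the theory of elliptic spaces; compare \cite{FH}.

\begin{proposition}\label{proposition:presentation}
The graded algebra \(H^{*}(X)\) has a minimal presentation
\[
  H^{*}(X)=\C[y_{1},\ldots,y_{r}]/(f_{1},\ldots,f_{r})
\]
in which \(f_{1},\ldots,f_{r}\) is a homogeneous regular sequence. Let
\(2w_{j}\) and \(2d_{j}\) be the degrees of \(y_{j}\) and \(f_{j}\),
both in increasing order. Then
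\begin{equation}\label{equation:degrees}
  P_{X}(q)=\prod_{j=1}^{r}\frac{1-q^{d_{j}}}{1-q^{w_{j}}},\qquad
  \sum_{j=1}^{r}(d_{j}-w_{j})=n,\qquad d_{j}\geq2w_{j}.
\end{equation}
\end{proposition}

\begin{proof}
The local ring \(A\) is an Artinian complete intersection. Its tangent
space is \(\ker(dv_{p})\), so its embedding dimension is \(r\). By
Lemma~\ref{lemma:splitting} the same holds for \(H^{*}(X)\), whose
maximal ideal is the part of positive degree. Hence \(H^{*}(X)\) has a
minimal system of \(r\) homogeneous generators. The complete
intersection property does not depend on the presentation as a
quotient of a regular local ring. The ideal of relations therefore has
\(r\) minimal generators. By the graded Nakayama lemma we may take
them homogeneous. They form a regular sequence, which gives the
formula for \(P_{X}\), and the second identity expresses that
\(P_{X}\) has degree \(n\).

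By minimality, no \(f_{i}\) has a linear term. Set
\(y_{1}=\cdots=y_{j-1}=0\). The quotient is still Artinian, so at
least \(r-j+1\) of the relations remain nonzero. Each of them has
degree at least \(4w_{j}\). Thus \(d_{j}\geq2w_{j}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let \(m_{1},\ldots,m_{n}\) be the concatenation of the lists
\(w_{j},w_{j}+1,\ldots,d_{j}-1\) for \(1\leq j\leq r\). The product in
\eqref{equation:product} telescopes to the one in
\eqref{equation:degrees}. As in \cite[Theorem~5.4]{HuWu}, assertion
(1) follows because \(P_{X}\) is monic of degree \(n\) and all its
roots have absolute value one.

Put \(e_{j}=d_{j}-w_{j}\). Evaluation at \(q=1\) gives
\begin{equation}\label{equation:euler}
  \ctop(X)=\prod_{j=1}^{r}\Bigl(1+\frac{e_{j}}{w_{j}}\Bigr),
  \qquad 2\leq1+\frac{e_{j}}{w_{j}}\leq1+e_{j}.
\end{equation}
Since \(\sum e_{j}=n\), the inequality of arithmetic and geometric
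means gives \(2^{r}\leq\ctop(X)\leq(1+n/r)^{r}\). For real \(t\geq1\)
we have \(1+t\leq2^{t}\), with equality only at \(t=1\). Hence
\(\ctop(X)\leq2^{n}\), with equality exactly when \(r=n\). This
proves (2).

The variety \(X\) is rational \cite[Theorem~1.1]{HuWu}, hence simply
connected. The degrees in a minimal presentation do not change under
extension of the ground field, so \(H^{*}(X,\Q)\) has a presentation
as in Proposition~\ref{proposition:presentation}. Consider the
differential graded algebra
\[
  \Q[y_{1},\ldots,y_{r}]\otimes
  {\textstyle\bigwedge}(z_{1},\ldots,z_{r}),
  \qquad dy_{j}=0,\quad dz_{j}=f_{j}.
\]
Choosing cocycles for the \(y_{j}\) and primitives for the \(f_{j}\)
maps it to the rational polynomial forms on \(X\). The map is a
quasi-isomorphism because the \(f_{j}\) form a regular sequence. The
\(f_{j}\) have no linear terms, so this is the minimal model of \(X\).
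Its generators are dual to a basis of the rational homotopy groups
\cite[Theorem~15.11]{FHT}, and they have degrees \(2w_{j}\) and
\(2d_{j}-1\). This proves (3).
\end{proof}

All the bounds are attained. Let \(\Ga\) act diagonally on
\((\PP^{e})^{r}\), by a single Jordan block on each factor. Then
\(n=er\) and \(\ctop=(1+n/r)^{r}\), and for \(e=1\) the Betti numbers
are the binomial coefficients.

\begin{corollary}\label{corollary:cubic}
The polynomial \(P_{X}\) has the form \((1+q)^{a}(1+q+q^{2})^{b}\) if
and only if \(d_{j}\leq3\) for all \(j\). In that case all \(w_{j}\)
equal \(1\), and there are \(a\) quadratic and \(b\) cubic relations.
These conditions hold if \(\ctop(X)>2^{n-1}\).
\end{corollary}

\begin{proof}
Since \(d_{r}\) exceeds every \(w_{j}\), a primitive \(d_{r}\)-th root
of unity is a root of \(P_{X}\). So the stated form forces
\(d_{r}\leq3\). Conversely, \(2w_{j}\leq d_{j}\leq3\) gives
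\(w_{j}=1\), and \eqref{equation:degrees} gives the form of \(P_{X}\).

The \(j\)-th factor in \eqref{equation:euler} is at most
\(2^{e_{j}}\). Suppose that \(d_{j}\geq4\). If \(w_{j}=1\), then
\(e_{j}\geq3\) and the factor is \(1+e_{j}\leq2^{e_{j}-1}\). If
\(w_{j}\geq2\), then \(e_{j}\geq2\) and the factor is at most
\(1+e_{j}/2\leq2^{e_{j}-1}\). In both cases
\(\ctop(X)\leq2^{n-1}\).
\end{proof}

\section{Arbitrary isolated zeros}\label{section:local}

We use the theorem of Horrocks that the fixed locus of \(\Ga\) on a
connected projective scheme is nonempty and connected
\cite{Horrocks}.

\begin{proof}[Proof of Theorem~\ref{theorem:local}]
Let \(X\) be the variety, and let \(G\) be the Zariski closure of the
flow of \(v\) in the algebraic group \(\Aut^{0}(X)\). It is connected
and commutative, and it fixes \(p\). It acts faithfully on
\(\OO_{X,p}/\mm^{l}\) for large \(l\), so it is linear. Thus \(G\) is
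the product of a torus \(T\) and a unipotent group. Write
\(v=v_{s}+v_{n}\) for the corresponding decomposition. The flow of
\(v_{s}\) is Zariski dense in \(T\), and the flow of \(v_{n}\) is an
algebraic \(\Ga\)-action.

Let \(F_{p}\) be the connected component of \(X^{T}\) through \(p\).
It is smooth and projective. Its tangent space at \(p\) is the kernel
of the linear part of \(v_{s}\), which is the generalized kernel of
\(dv_{p}\). Hence \(\dim F_{p}=k\). The field \(v\) is tangent to
\(F_{p}\) and equals \(v_{n}\) there. Its zero set on \(F_{p}\) is
connected by Horrocks' theorem and has \(p\) as an isolated point, so
it is \(\{p\}\).

Let \(J\subseteq\OO_{X,p}\) be the ideal of \(F_{p}\). The derivation
\(v\) preserves \(J\) and acts invertibly on the conormal space
\(J/\mm J\). By Nakayama's lemma, \(v(J)\) generates \(J\). Therefore
the ideal of \(Z(v)\) contains \(J\), and \(v\) and \(v|_{F_{p}}\)
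have the same zero scheme at \(p\). By \eqref{equation:symbol}, its
length is \(\ctop(F_{p})\). If \(k=0\) there is nothing more to prove.
Otherwise apply Theorem~\ref{theorem:main} to \(F_{p}\).
\end{proof}

\section{Weighted coordinates at the zero}\label{section:weights}

We return to the notation of Section~\ref{section:product}. The
following facts are established in the proof of
\cite[Theorem~5.2]{HuWu}. Every line bundle \(L\) on \(X\) has a
unique \(\Ga\)-linearization. Let \(D\) be the infinitesimal action on
its sections. For a section \(s\) that does not vanish at \(p\), the
function \(u=Ds/s\) lies in \(\mm\). Let \(C\) be the closure of a
nonconstant orbit \(t\mapsto\alpha_{t}(x)\). The orbit tends to \(p\)
as \(z=1/t\) tends to zero, and its velocity \(w_{C}\in T_{p}X\) with
respect to \(z\) satisfies
\begin{equation}\label{equation:degree}
  w_{C}\in\ker(dv_{p}),\qquad du_{p}(w_{C})=L\cdot C .
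\end{equation}
Finally, divisor classes span \(H^{2}(X)\), and a class in
\(H^{2}(X)\) that has degree zero on all these curves is zero.

Choose very ample line bundles \(L_{1},\ldots,L_{\rho}\) whose classes
form a basis of \(H^{2}(X)\), and global sections \(s_{j}\) of
\(L_{j}\) with \(s_{j}(p)\ne0\). Put \(u_{j}=Ds_{j}/s_{j}\), and let
\(E\subseteq\mm\) be the linear span of the \(u_{j}\). Given a regular
system of parameters \(x_{1},\ldots,x_{n}\) at \(p\) with positive
integer weights \(m_{1},\ldots,m_{n}\), the order of a function is the
least weight of a monomial in its Taylor series. We call the weighted
system \emph{adapted} if, for every \(i\),
\[
  x_{i}\in v^{m_{i}-1}(E)
  \quad\text{and}\quad
  v(x_{i})\text{ has order at least }m_{i}+1 .
\]
The derivation \(v\) then raises the order of every function by at
least one.

\begin{proposition}\label{proposition:weights}
If \(P_{X}(q)=(1+q)^{a}(1+q+q^{2})^{b}\), there is an adapted system
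of parameters with weights \(1\) and \(2\).
\end{proposition}

\begin{proof}
By Corollary~\ref{corollary:cubic}, we have \(\rho=r=a+b\) and
\(n=r+b\). Compute \(\cl(c_{1}(L_{j}))\) using an operator \(\nabla\)
with \(\nabla s_{j}=0\) near \(p\). There \(\Theta\) is the
holomorphic function \(-\sqrt{-1}\,u_{j}/2\pi\). Hence the images of
the \(u_{j}\) in \(A\) are linearly independent elements of
\(F_{1}A\) that lie in the maximal ideal. By
Lemma~\ref{lemma:splitting} they form a basis of
\(\sigma(H^{2}(X))\). We may therefore write
\[
  A=\C[u_{1},\ldots,u_{r}]/(f_{1},\ldots,f_{r}),
\]
where \(f_{1},\ldots,f_{b}\) are cubic forms and the other \(f_{j}\)
are quadratic forms.

Let \(N\) be the endomorphism of \(W=\mm/\mm^{2}\) induced by \(v\).
The image of \(I\) in \(W\) is \(\im N\). Thus \(E\) injects into
\(W\), we have \(W=E\oplus\im N\), and \(\dim\im N=b\). Choose \(b\)
elements of \(I\) that give a basis of \(\im N\). With the \(u_{j}\)
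they form a regular system of parameters, so with the functions
\(f_{j}(u)\) they generate \(I\). As \(I\) has height \(n\), these
\(n\) generators form a basis of \(I/\mm I\). For the same reason,
contraction with \(v\) induces an isomorphism
\[
  W=\Omega^{1}_{X,p}/\mm\Omega^{1}_{X,p}\longrightarrow I/\mm I .
\]
Its composite with the natural map \(I/\mm I\to W\) is \(N\).

Write \(f_{j}(u)=\iota_{v}\eta_{j}\) for germs of one-forms
\(\eta_{j}\). The covectors \(\eta_{j}(p)\) are linearly independent.
They lie in \(\ker N\), since \(f_{j}(u)\in\mm^{2}\). Let
\(j\leq b\), and restrict the identity
\(f_{j}(u)=\iota_{v}\eta_{j}\) to a nonconstant orbit near \(z=0\).
On the orbit, \(v=-z^{2}\partial/\partial z\). The left side is
\(O(z^{3})\), and the right side is
\(-\eta_{j}(p)(w_{C})z^{2}+O(z^{3})\). So \(\eta_{j}(p)\) vanishes on
every \(w_{C}\). Decompose
\[
  \eta_{j}(p)=\sum_{i}c_{i}(du_{i})_{p}+\theta,\qquad\theta\in\im N .
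\]
The covector \(\theta\) vanishes on \(\ker(dv_{p})\). By
\eqref{equation:degree}, the class \(\sum_{i}c_{i}L_{i}\) has degree
zero on every orbit closure, so all \(c_{i}\) vanish. It follows that
\(\eta_{1}(p),\ldots,\eta_{b}(p)\) is a basis of \(\im N\). In
particular \(N^{2}=0\) and \(N(E)=\im N\).

Choose a basis \(x_{1},\ldots,x_{r}\) of \(E\) such that the functions
\(x_{r+i}=v(x_{i})\), for \(1\leq i\leq b\), give a basis of
\(\im N\). Assign weight \(1\) to the first \(r\) parameters and
weight \(2\) to the others. The ideal \(I\) is contained in
\((x_{r+1},\ldots,x_{n})+\mm^{2}\), so its elements have order at
least \(2\). This applies to every \(v(x_{i})\). Moreover,
\((dx_{r+i})_{p}\) is a linear combination of
\(\eta_{1}(p),\ldots,\eta_{b}(p)\). Hence \(v(x_{r+i})\) is congruent
modulo \(\mm I\) to a linear combination of the cubic forms
\(f_{1}(u),\ldots,f_{b}(u)\), and it has order at least \(3\).
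\end{proof}

\section{Degenerations and affine pavings}

Theorem~\ref{theorem:paving} follows from
Corollary~\ref{corollary:cubic},
Proposition~\ref{proposition:weights}, and the next statement.

\begin{proposition}\label{proposition:degeneration}
If there is an adapted system of parameters at \(p\), then both
conclusions of Theorem~\ref{theorem:paving} hold.
\end{proposition}

\begin{proof}
We first construct the family. Choose \(M\) with \(D^{M+1}s_{j}=0\)
for all \(j\). For \(x\in X\), consider the polynomial
\[
  S_{j}(x;\tau)=\sum_{k=0}^{M}(D^{k}s_{j})(x)\frac{\tau^{k}}{k!}
\]
with values in the fiber of \(L_{j}\) at \(x\). It is the value of
\(s_{j}\) at \(\alpha_{\tau}(x)\), carried back to \(x\) by the
linearization. Every orbit closure contains \(p\), where \(s_{j}\)
does not vanish. Hence the polynomial is nonzero, and its degree is
the degree of \(L_{j}\) on the orbit closure of \(x\), taken to be
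zero for \(x=p\). These polynomials define a morphism from \(X\) to
\(\Pi=\PP(\C[\tau]_{\leq M})^{\rho}\). It is finite, since it pulls
back \(\OO(1,\ldots,1)\) to an ample line bundle. Consequently
\[
  \Phi\colon X\times\Gm\longrightarrow\Pi\times\Gm,\qquad
  (x,\varepsilon)\longmapsto
  \bigl(([S_{j}(x;\tau/\varepsilon)])_{j},\,\varepsilon\bigr)
\]
is finite. Take the closure of its image in \(\Pi\times\A^{1}\), and
let \(\XX\) be the normalization of that closure in the function field
of \(X\times\Gm\). The variety \(\XX\) is finite over
\(\Pi\times\A^{1}\), and it is projective and flat over \(\A^{1}\).
Over \(\Gm\) it equals \(X\times\Gm\). Its fiber \(X_{0}\) over zero
is connected, by Zariski's connectedness theorem.

Define actions of \(\Ga\) and \(\Gm\) on \(X\times\Gm\) by
\[
  \beta_{t}(x,\varepsilon)=(\alpha_{t/\varepsilon}(x),\varepsilon),
  \qquad
  \lambda(c)(x,\varepsilon)=(x,c\varepsilon).
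\]
They satisfy \(\lambda(c)\beta_{t}\lambda(c)^{-1}=\beta_{ct}\). Under
\(\Phi\) they correspond to the actions
\[
  (S(\tau),\varepsilon)\longmapsto(S(\tau+t),\varepsilon),\qquad
  (S(\tau),\varepsilon)\longmapsto(S(\tau/c),c\varepsilon),
\]
which are regular on all of \(\Pi\times\A^{1}\). Normalization
commutes with taking the product with a smooth variety, so both
actions extend to \(\XX\). Translation has just one fixed point on
\(\Pi\), the tuple of constant polynomials. Hence \(\beta\) has
finitely many fixed points on \(X_{0}\), and by Horrocks' theorem it
has exactly one, say \(p_{0}\).

Next we show that \(\XX\to\A^{1}\) is smooth at \(p_{0}\). Let
\(x_{1},\ldots,x_{n}\) be an adapted system, with weights \(m_{i}\).
Choose an affine neighborhood \(U\) of \(p\) on which no \(s_{j}\)
vanishes and the \(x_{i}\) define an \'etale map to \(\A^{n}\) whose
fiber over the origin is \(\{p\}\). Set
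\[
  \mathcal{U}=\{(y,\zeta,\varepsilon)\in U\times\A^{n}\times\A^{1}:
      x_{i}(y)=\varepsilon^{m_{i}}\zeta_{i}\text{ for all }i\}.
\]
This scheme is \'etale over \(\A^{n}\times\A^{1}\), hence smooth over
\(\A^{1}\). It contains \(U\times\Gm\) as a dense open subset, and its
fiber over zero is \(\{p\}\times\A^{n}\). A regular function on \(U\)
of order at least \(k\) belongs to the ideal generated by the
monomials of weight at least \(k\). It is therefore divisible by
\(\varepsilon^{k}\) on \(\mathcal{U}\).

The functions \(a_{jk}=D^{k}s_{j}/s_{j}\) satisfy
\begin{equation}\label{equation:recursion}
  a_{j1}=u_{j},\qquad a_{j,k+1}=v(a_{jk})+u_{j}a_{jk}.
\end{equation}
By induction, \(a_{jk}\) has order at least \(k\). Use the affine
chart of \(\Pi\) on which all constant terms are nonzero. In this
chart the coordinates of \(\Phi\) are
\(a_{jk}/(k!\,\varepsilon^{k})\), so \(\Phi\) extends to a morphism
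\(\mathcal{U}\to\Pi\times\A^{1}\). Since \(\mathcal{U}\) is normal,
this lifts to a birational morphism \(g\colon\mathcal{U}\to\XX\).

Give \(a_{jk}\) the weight \(k\). By \eqref{equation:recursion} and
induction, \(v^{k-1}(u_{j})\) is a polynomial in
\(a_{j1},\ldots,a_{jk}\) that is homogeneous of weight \(k\). Since
\(x_{i}\in v^{m_{i}-1}(E)\), the function
\(\zeta_{i}=x_{i}/\varepsilon^{m_{i}}\) is a polynomial in the
coordinates of \(\Phi\). Thus \(g\) is injective on the fiber over
zero, and over \(\Gm\) it is the inclusion of \(U\times\Gm\). By
Zariski's main theorem, \(g\) is an open immersion. The point
\(g(p,0,0)\) is a limit of the \(\beta\)-fixed points
\((p,\varepsilon)\), so it equals \(p_{0}\). This proves smoothness at
\(p_{0}\).

The locus where \(\XX\to\A^{1}\) is not smooth is a closed
\(\beta\)-invariant subset of \(X_{0}\). If it were nonempty, it would
contain a fixed point by Borel's theorem. As it does not contain
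\(p_{0}\), it is empty. This proves the first conclusion.

For the second, let \(\mathbf{e}=(e_{1},\ldots,e_{\rho})\) be a tuple
of nonnegative integers not exceeding \(M\). Let
\(\Pi_{\mathbf{e}}\subseteq\Pi\) be the set of tuples of polynomials
of degrees exactly \(e_{j}\), and let \(\XX_{\mathbf{e}}\) be the
reduced inverse image of \(\Pi_{\mathbf{e}}\times\A^{1}\) in \(\XX\).
Using monic polynomials, we see that \(\Pi_{\mathbf{e}}\times\A^{1}\)
is an affine space on which \(\lambda\) acts linearly with positive
weights. The coordinate ring of \(\XX_{\mathbf{e}}\) is reduced and
finite over that of this affine space. It is therefore nonnegatively
graded, with a finite-dimensional part of degree zero. So each
connected component \(\mathcal{C}\) of \(\XX_{\mathbf{e}}\) contains
exactly one \(\lambda\)-fixed point \(o\), and all its points tend to
\(o\) as \(c\to0\). The sets \(\XX_{\mathbf{e}}\) partition \(\XX\),
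so \(\mathcal{C}\) is the whole attracting set of \(o\).

Since \(\XX\) is smooth and \(o\) is an isolated fixed point, the
theorem of Bia{\l}ynicki-Birula \cite{BB} identifies \(\mathcal{C}\)
equivariantly with the sum \(T_{o}^{+}\) of the positive weight spaces
of \(T_{o}\XX\). The function \(\varepsilon\) has weight one, so it is
linear on \(T_{o}^{+}\). It is not zero there: by smoothness of the
family, \(d\varepsilon_{o}\) is nonzero on the weight one subspace of
\(T_{o}\XX\). Hence \(\mathcal{C}\cap\{\varepsilon=1\}\) is an affine
space.

These affine spaces are the connected components of the subsets
\(\XX_{\mathbf{e}}\cap\{\varepsilon=1\}\) of \(X\), and \(\mathbf{e}\)
records the homology class of the orbit closure. The degree of a
polynomial can only drop under specialization. Listing the components
by increasing \(e_{1}+\cdots+e_{\rho}\) therefore gives an affine
paving.
\end{proof}

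\begin{corollary}\label{corollary:several}
Let \(v\) be a holomorphic vector field with a nonempty finite zero
set on a smooth projective variety \(X\). For each zero \(p\), let
\(k_{p}\) be the algebraic multiplicity of the eigenvalue \(0\) of
\(dv_{p}\), and suppose that \(\mu_{p}(v)>2^{k_{p}-1}\). This holds,
for example, if every \(dv_{p}\) is diagonalizable. Then \(X\) has an
affine paving. In particular, \(H^{*}(X,\mathbb{Z})\) is torsion free
and is isomorphic to the integral Chow ring.
\end{corollary}

\begin{proof}
The statement about diagonalizable linear parts follows from
Theorem~\ref{theorem:local}. Use the torus \(T\) of
Section~\ref{section:local}. By Horrocks' theorem every component of
\(X^{T}\) contains a zero, so the components are the varieties
\(F_{p}\). Since \(\ctop(F_{p})=\mu_{p}(v)\), each of them is a point
or has an affine paving by Theorem~\ref{theorem:paving}.

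Choose a cocharacter of \(T\) with the same fixed locus as \(T\). By
\cite{BB,BB76}, \(X\) has a filtration by closed subsets whose
successive differences are Zariski locally trivial affine-space
fibrations over the \(F_{p}\). Over a cell of \(F_{p}\), such a
fibration is a vector bundle \cite{BCW}, and it is trivial by the
Quillen--Suslin theorem \cite{Quillen}. This gives the paving. The
last assertion is \cite[Example~19.1.11]{Fulton}.
\end{proof}

\begin{remark}
The degeneration is needed even when \(\ctop(X)=2^{n}\). The threefold
\(X^{\mathrm{a}}\) of \cite[Proposition~7.2]{HuWu} has Euler
characteristic \(4\) and \(\Aut^{0}(X^{\mathrm{a}})\simeq\Ga\), and
the linear part at its zero is a single Jordan block. By
\eqref{equation:degree}, the closure \(C\) of a nonconstant orbit is
smooth. Choose parameters with \(C=\{x_{2}=x_{3}=0\}\),
\(v(x_{1})\equiv x_{2}\pmod{\mm^{2}}\), and \(v(x_{2})=x_{3}\). By the
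criterion of \cite[Proposition~6.1]{HuWu}, the blow-up of \(C\) has
one fixed point, namely the origin of the chart
\((x_{1},x_{2},x_{3}/x_{2})\). The exceptional fiber
\(\{x_{1}=x_{2}=0\}\) is invariant, and the action on its normal space
is again a single Jordan block. Blowing it up gives a threefold \(Y\)
with one fixed point and \(\ctop(Y)=8\). Actions of connected groups
descend along both blow-ups, so \(Y\) has no nontrivial
\(\Gm\)-action. The powers of \(Y\) give such examples in every
dimension divisible by three.
\end{remark}

\begin{remark}
Proposition~\ref{proposition:weights} uses only the first derivatives
of the orbits at \(p\). These do not control relations of degree at
least four or generators outside \(H^{2}(X)\). Whether every smooth
projective variety with a vector field having a nonempty finite zero
set has an affine paving is not settled here.
\end{remark}

\end{document}
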